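\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Gle}{\Gamma_{\lambda,\eps}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of the steady state expansion for random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: Gantert, Guo and Nagel proved that the steady state of a biased random
walk among iid, uniformly elliptic conductances on $\Z^d$, $d\ge3$, is
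differentiable at zero bias. We give a short, elementary proof (see
Theorem~\ref{main}). It also settles the case $d=2$ and yields the Einstein
relation (see Theorem~\ref{ER}). The point is that the current through a bond is
of the order of the bias, and that a local change of the conductances affects the
density of the particles only through this current (see Theorem~\ref{resample}).
Regeneration times, Harnack inequalities and variance decay estimates are not used.

\section{Introduction}

Let $d\ge2$, and let $\cB$ be the set of nearest-neighbor bonds of $\Z^d$. An
\emph{environment} $\omega$ assigns a conductance $\omega(x,y)=\omega(y,x)$ to each
bond. We fix $\kappa>1$ and a law $P$, with expectation $E$, such that
\begin{itemize}
\item[(i)] $P$ is a probability measure on the compact space
$\Omega=[1/\kappa,\kappa]^{\cB}$,
\item[(ii)] the conductances are independent and identically distributed.
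\end{itemize}
Fix a unit vector $\ell\in\R^d$. For a bias $\lambda\in[0,1)$, let $P^x_{\omega,\lambda}$
be the law of the Markov chain $(X_n)$ which starts at $x$ and chooses each step
with probability proportional to
\[
\omega^\lambda(y,z)=\omega(y,z)\,\ee^{\lambda\ell\cdot(y+z)} .
\]
We drop the superscript when $x=0$. The annealed law is
$\mathbb P_\lambda=P\times P_{\omega,\lambda}$, with expectation $\mathbb E_\lambda$.
Without bias, the rescaled walk converges to a Brownian motion with a deterministic
covariance matrix $\Sigma$ \citep{DFGW}. For $\lambda>0$, the ratio $X_n/n$ has a
deterministic almost sure limit $v(\lambda)$ \citep{Shen}. The two quantities are
linked by the following theorem of \citet{GGN}.

\begin{thm}[Einstein relation]\label{ER}
For $d\ge2$, we have $\displaystyle\lim_{\lambda\to0}v(\lambda)/\lambda=\Sigma\ell$.
\end{thm}

A version in which the time horizon is of order $\lambda^{-2}$ is due to \citet{LR}.
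The relation itself was proved by \citet{Loulakis} for a tagged particle in the
symmetric exclusion process and by \citet{KO} for two-valued conductances, both
for $d\ge3$. For reversible diffusions, \citet{GMP} passed from the horizon
$\lambda^{-2}$ to infinite time by means of regeneration times that are controlled
uniformly in $\lambda$. Such regeneration times are also the basis of \citet{GGN}
and of \citet{MP}. Recently \citet{BX} combined them with quantitative
homogenization to obtain a rate of convergence for diffusions.

Theorem~\ref{ER} follows from a statement about the \emph{environment seen from
the particle}, $\bar\omega_n=\theta_{X_n}\omega$, where
$(\theta_z\omega)(x,y)=\omega(x+z,y+z)$. The letter $e$ will always denote one of
the $2d$ unit vectors of $\Z^d$. Put
\[
m=\sum_e\omega(0,e),\qquad Z=E[m],\qquad
\beta_\xi=\sum_e\omega(0,e)\,\xi\cdot e\quad(\xi\in\R^d).
\]
For $\lambda=0$ the chain $(\bar\omega_n)$ is reversible under $\dd Q_0=Z^{-1}m\,\dd P$.
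Let $\cF$ be the space of continuous functions on $\Omega$ that depend on finitely
many bonds. For $\lambda>0$, the \emph{steady state} is the probability measure
$Q_\lambda$ determined by
\begin{equation}\label{steady}
Q_\lambda f=\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(\bar\omega_k)
\qquad\mathbb P_\lambda\text{-a.s.},\quad f\in\cF .
\end{equation}
Its existence is known, see \citet{KK} and \citet{GGN}. To be self-contained we
include a proof (Proposition~\ref{exist}).

Let $\cH_{-1}$ consist of those $f\in L^2(Q_0)$ for which
$n^{-1/2}\sum_{k=1}^nf(\bar\omega_k)$ has a finite limiting second moment
$\sigma^2(f)$ under $Q_0\times P_{\omega,0}$. By \citet{KV}, these normalized sums
converge in law, jointly in $f\in\cH_{-1}$, to centered Gaussian variables $W^f$
of variance $\sigma^2(f)$. The local drift in direction $\ell$ is $b=\beta_\ell/m$,
and it belongs to $\cH_{-1}$. Writing $\bar f=f-Q_0f$, we set
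\[
\Lambda f=-\operatorname{Cov}(W^{\bar f},W^b)\qquad\text{if }\bar f\in\cH_{-1}.
\]
Our aim is a simple proof of the next theorem.

\begin{thm}\label{main}
Let $d\ge2$ and $f\in\cF$. Then the limit
\[
\lim_{\lambda\to0}\frac{Q_\lambda f-Q_0f}{\lambda}
\]
exists, and it equals $\Lambda f$ whenever $\bar f\in\cH_{-1}$. If $d\ge3$, then
$\bar f\in\cH_{-1}$ for all $f\in\cF$.
\end{thm}

For $d\ge3$ this is the main theorem of \citet[Theorem 2]{GGN}. Besides regeneration
times, their proof uses a Girsanov transform, Harnack inequalities, heat kernel
bounds, and the variance decay of \citet{Mourrat} and \citet{dBM}. They left the
case $d=2$ open. For diffusions, \citet{MP} obtain the derivative for $d\ge2$ and a
class of observables in divergence form. We know of no earlier result for
arbitrary local observables in the plane. Formula \eqref{general} below gives the
limit in all cases. Our argument does not give a rate of convergence.

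Theorem~\ref{main} will be deduced from two theorems in continuous time. Let $(Y_t)$
jump from $x$ to $x+e$ at rate $\omega(x,x+e)\ee^{\lambda\ell\cdot e}$, so that its
jump chain is $(X_n)$. With $T_xf=f\circ\theta_x$ and $D_x=T_x-1$, the process
$\theta_{Y_t}\omega$ has the generator
\[
L_\lambda=\sum_e\omega(0,e)\,\ee^{\lambda\ell\cdot e}D_e .
\]
We write $L=L_0$ and $R_\eps=(\eps-L)^{-1}$. For $\lambda,\eps\in(0,1)$ and bounded
measurable $f$, define
\[
\nu_{\lambda,\eps}f=\eps\int_0^\infty\ee^{-\eps t}\,
\mathbb E_\lambda[f(\theta_{Y_t}\omega)]\,\dd t,\qquad
\Gle f=\frac{\nu_{\lambda,\eps}f-Ef}{\lambda}.
\]
Let $B_N=\{-N,\dots,N\}^d$, let $\cB_N$ be the set of bonds with both ends in $B_N$,
and let $\cF_K$ be the set of $f\in\cF$ that depend only on the bonds in $\cB_K$.

\begin{thm}\label{resample}
For $K\ge1$ there is $C=C(d,\kappa,K)$ such that, for all $f\in\cF_K$, $N\ge K$,
$\lambda\le N^{-d}$ and $\eps\in(0,1)$,
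\[
\frac1{|B_N|}\sum_{x\in B_N}|\Gle(T_xf)|\le C\|f\|_\infty\,N^{(1-d)/2}.
\]
\end{thm}

\begin{thm}\label{joint}
For $f\in\cF$, the joint limit $\Gamma f=\lim_{(\lambda,\eps)\to(0,0)}\Gle f$ exists, and
\[
\Gamma f=-2\lim_{\eps\to0}E[\beta_\ell R_\eps f].
\]
\end{thm}

Thus the limits of small bias and of large time can be exchanged. The ingredients
of the proof are classical. Bounding the entropy production by the square of the
bias is a standard device for driven systems; in connection with the Einstein
relation, see \citet{Loulakis} and \citet{KO}. The closest precursor of
Theorem~\ref{resample} is the Lipschitz bound of \citet{MP} for observables in
divergence form. Expressing the influence of a conductance through the gradient of
a Green function is familiar from quantitative homogenization, as in \citet{GO}.
Theorem~\ref{joint} comes down to the usual uniqueness argument for the corrector,
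for which see \citet{Biskup}. What we add is to combine the first and the second
of these tools in Theorem~\ref{resample}, and to observe that this estimate alone
forces the limit to exist.

Section~\ref{sec:apriori} lists the a-priori estimates. Theorems~\ref{resample}
and~\ref{joint} are proved in Sections~\ref{sec:resample} and~\ref{sec:joint}. In
Section~\ref{sec:main} we return to discrete time and obtain Theorems~\ref{main}
and~\ref{ER}. Section~\ref{sec:proofs} contains the proofs of the statements in
Section~\ref{sec:apriori}.

\section{A-priori estimates}\label{sec:apriori}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$
and $\kappa$. For $u:\Z^d\to\R$ put $\nabla u(x,y)=u(y)-u(x)$. For an antisymmetric
function $\phi$ and $S\subset\cB$ put $\|\phi\|_S^2=\sum_{\{x,y\}\in S}\phi(x,y)^2$.

Let $\cL$ be the generator of $(Y_t)$ in the environment $\omega$. It is bounded and
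self-adjoint on $\ell^2(w)$, where $w(x)=\ee^{2\lambda\ell\cdot x}$, and
\[
\langle u,-\cL u'\rangle_w=\cE(u,u')
:=\sum_{\{x,y\}\in\cB}\omega^\lambda(x,y)\nabla u(x,y)\nabla u'(x,y).
\]
Define
\[
G(z,x)=\int_0^\infty\ee^{-\eps t}P^z_{\omega,\lambda}(Y_t=x)\,\dd t,\qquad
g(x)=G(x,0),\qquad \rho(x)=\eps\sum_zG(z,x).
\]
Then $g=(\eps-\cL)^{-1}\delta_0\in\ell^2(w)$. The total jump rate is at most
$M=6d\kappa$. With $q=M/(M+\eps)$ we therefore have $\eps G(z,x)\le q^{|z-x|_1}$ and
$\eps G(x,x)\ge1-q$. Hence $g$ is summable and, for fixed $\eps$, the function
$\log\rho$ is bounded. These crude bounds serve only to justify sums and integrals.

We write $\rho$ for the function $\rho(0)$ on $\Omega$, so that $\rho(x)=T_x\rho$. By
shift invariance of $P$,
\[
\nu_{\lambda,\eps}f=\eps\sum_xE[G(0,x)T_xf]=E[\rho f].
\]
In particular $E\rho=1$. Since $G=(\eps-\cL)^{-1}$ and
$\nu_{\lambda,\eps}f=\eps E[(\eps-L_\lambda)^{-1}f]$, we have
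\begin{align}
\sum_x\rho(x)\,(\eps-\cL)u(x)&=\eps\sum_xu(x)&&\text{for }u\in\ell^1(\Z^d),\label{eqZ}\\
E[\rho\,(\eps-L_\lambda)h]&=\eps E[h]&&\text{for bounded measurable }h:\Omega\to\R.\label{eqO}
\end{align}
One may think of $\rho$ as a density of particles. The \emph{current} from $x$ to a
neighbor $y$ is
\[
j(x,y)=\omega(x,y)\big(\ee^{\lambda\ell\cdot(y-x)}\rho(x)
-\ee^{\lambda\ell\cdot(x-y)}\rho(y)\big).
\]

\begin{lem}[The current is of the order of the bias]\label{current}
For every $e$,
\[
E\left[\frac{j(0,e)^2+(D_e\rho)^2}{\rho(0)+\rho(e)}\right]\le C\lambda^2 ,
\qquad\text{and hence}\qquad E|D_e\rho|\le C\lambda .
\]
\end{lem}

\begin{lem}[Local energy of the Green function]\label{green}
If $N\ge1$ and $\lambda N\le2$, then $\|\nabla g\|_{\cB_N}^2\le CN$ for every $\omega$.
\end{lem}

\begin{lem}[Changing finitely many conductances]\label{change}
Let $\lambda N\le2$, and let $\omega'\in\Omega$ agree with $\omega$ outside a set
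$S\subset\cB_N$. Let $\rho'$ be the density in the environment $\omega'$. Then
\[
|\rho'(0)-\rho(0)|\le C\,\|j\|_S\,\|\nabla g\|_S ,
\]
where $j$ and $g$ are computed in the environment $\omega$.
\end{lem}

The last statement concerns a fixed bias. It is needed only to know that
$Q_\lambda$ is well defined.

\begin{prop}[Existence of the steady state]\label{exist}
For each $\lambda\in(0,1)$ there is a probability measure $Q_\lambda$, invariant for
$(\bar\omega_n)$, which satisfies \eqref{steady}.
\end{prop}

\section{Proof of Theorem~\ref{resample}}\label{sec:resample}

Here constants may also depend on $K$. We may assume that $Ef=0$ and
$\|f\|_\infty\le1$. For $x\in B_N$, let $\rho^{(x)}$ be the density at the origin after
the conductances in $S_x=x+\cB_K\subset\cB_{2N}$ have been replaced by $1$. Then
$\rho^{(x)}$ is independent of the centered variable $T_xf$. By Lemma~\ref{change},
\[
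\lambda\,|\Gle(T_xf)|=\big|E[(\rho-\rho^{(x)})\,T_xf]\big|
\le C\,E\big[\|j\|_{S_x}\|\nabla g\|_{S_x}\big].
\]
A bond lies in at most $|B_K|$ of the sets $S_x$. The Cauchy--Schwarz inequality and
Lemma~\ref{green} thus give
\begin{equation}\label{summed}
\lambda\sum_{x\in B_N}|\Gle(T_xf)|
\le C\,E\big[\|j\|_{\cB_{2N}}\|\nabla g\|_{\cB_{2N}}\big]
\le C\sqrt N\,E\|j\|_{\cB_{2N}} .
\end{equation}
The maximum $\rho^*$ of $\rho(x)$ over $B_{2N}$ is at most
$\rho(0)+\sum_{\{x,y\}\in\cB_{2N}}|\nabla\rho(x,y)|$. So
$E\rho^*\le1+CN^d\lambda\le C$ by Lemma~\ref{current}. By Cauchy--Schwarz and the same
lemma,
\[
E\|j\|_{\cB_{2N}}\le(2E\rho^*)^{1/2}
\Bigg(\sum_{\{x,y\}\in\cB_{2N}}E\left[\frac{j(x,y)^2}{\rho(x)+\rho(y)}\right]\Bigg)^{1/2}
\le C\lambda N^{d/2}.
\]
Insert this in \eqref{summed} and divide by $\lambda|B_N|$.\qed

\section{Proof of Theorem~\ref{joint}}\label{sec:joint}

\subsection{Limit points}

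Taking $N=K$ in Theorem~\ref{resample} shows that $|\Gle f|\le C(d,\kappa,K)\|f\|_\infty$
for $f\in\cF_K$ and $\lambda\le K^{-d}$. In particular,
\begin{equation}\label{weak}
E[\rho f]\to Ef\qquad\text{as }(\lambda,\eps)\to(0,0),\quad f\in\cF .
\end{equation}
Each $\cF_K$ is separable in the supremum norm. By a diagonal argument, every
sequence $(\lambda,\eps)\to(0,0)$ has a subsequence along which $\Gle$ converges
pointwise on $\cF$ to a linear functional $\Gamma$. Put
$A_N=|B_N|^{-1}\sum_{x\in B_N}T_x$. We claim that, for all $h\in\cF$ and all $e$,
\begin{itemize}
\item[(a)] $\Gamma(A_Nh)\to0$ as $N\to\infty$,
\item[(b)] $|\Gamma(D_{-e}h)|\le C\|h\|_{L^2(P)}$,
\item[(c)] $\Gamma(Lh)=2E[\beta_\ell h]$.
\end{itemize}
Property (a) follows from Theorem~\ref{resample}, because $d\ge2$. For (b), note that
$D_{-x}$ is the adjoint of $D_x$ in $L^2(P)$. By Lemma~\ref{current},
\[
|\Gle(D_{-e}h)|=\lambda^{-1}|E[hD_e\rho]|
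\le C\,E\big[\rho\,(h^2+T_{-e}h^2)\big]^{1/2},
\]
and \eqref{weak} gives (b). For (c), we use $E[Lh]=0$ to rewrite \eqref{eqO} as
\begin{equation}\label{perturb}
\Gle\big((\eps-L)h\big)=E\Big[\rho\,\frac{L_\lambda-L}{\lambda}h\Big]
=E[\rho\,\dot Lh]+O(\lambda\|h\|_\infty),
\end{equation}
where $\dot L=\sum_e\omega(0,e)(\ell\cdot e)D_e$. This holds for all bounded measurable
$h$. Shift invariance gives, for $\xi\in\R^d$ and $h\in L^2(P)$,
\begin{equation}\label{parts}
\sum_eE[\omega(0,e)(\xi\cdot e)D_eh]=-2E[\beta_\xi h].
\end{equation}
For $h\in\cF$ we have $\eps\Gle h\to0$. So (c) follows from \eqref{weak},
\eqref{perturb} and \eqref{parts}.

\subsection{Uniqueness}

Let $\Phi$ be the difference of two limit points. It satisfies (a) and (b), and
$\Phi(Lh)=0$ for $h\in\cF$. We show that $\Phi=0$.

By (b) and telescoping, $h\mapsto\Phi(D_{-x}h)$ is bounded for the $L^2(P)$ norm, for
every $x\in\Z^d$. As $\cF$ is dense in $L^2(P)$, there is a unique $\psi_x\in L^2(P)$ with
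\[
\Phi(D_{-x}h)=E[\psi_xh],\qquad h\in\cF .
\]
Taking $h=1$ gives $E\psi_x=0$. Since $D_{-x}$ and $D_{-y}$ commute, we have
$D_y\psi_x=D_x\psi_y$. The functions $u_N=|B_N|^{-1}\sum_{x\in B_N}\psi_x$ therefore satisfy
\[
D_eu_N=A_N\psi_e-\psi_e\xrightarrow[N\to\infty]{}-\psi_e\qquad\text{in }L^2(P),
\]
by the mean ergodic theorem. On the other hand,
$Lh=-\frac12\sum_eD_{-e}(\omega(0,e)D_eh)$, so $\Phi(Lh)=0$ means that
\[
\sum_eE[\omega(0,e)\,\psi_e\,D_eh]=0 .
\]
By density this holds for all $h\in L^2(P)$. With $h=u_N$ and $N\to\infty$ we get
$\sum_eE[\omega(0,e)\psi_e^2]=0$. Hence every $\psi_e$ vanishes, that is, $\Phi$ is shift
invariant. Now (a) gives $\Phi h=\Phi(A_Nh)\to0$. The limit point is thus unique,
and the joint limit $\Gamma$ exists.

\subsection{The value of the limit}

Fix $\eps$, let $f$ be bounded and measurable, and take $h=R_\eps f$ in
\eqref{perturb}. Since $\|h\|_\infty\le\|f\|_\infty/\eps$, we find
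$|\Gle f|\le C\|f\|_\infty/\eps$. So $E[\rho f]\to Ef$ as $\lambda\to0$, for every such $f$.
Applying this to the function $\dot Lh$ in \eqref{perturb}, and using \eqref{parts},
we obtain
\[
\lim_{\lambda\to0}\Gle f=E[\dot LR_\eps f]=-2E[\beta_\ell R_\eps f].
\]
For $f\in\cF$ the joint limit exists, so the right side tends to $\Gamma f$ as
$\eps\to0$.\qed

\section{Proofs of Theorem~\ref{main} and the Einstein relation}\label{sec:main}

\subsection{Proof of Theorem~\ref{main}}

The proof has three steps.

\begin{enumerate}
\item \emph{Time change.} Put $m_\lambda=\sum_e\omega(0,e)\ee^{\lambda\ell\cdot e}$. The
holding times of $(Y_t)$ are $\eta_k/m_\lambda(\bar\omega_k)$, where the $\eta_k$ are
standard exponential variables, independent of each other and of $\omega$ and $(X_n)$.
By \eqref{steady} and the martingale law of large numbers, for $f\in\cF$,
\[
\frac1t\int_0^tf(\theta_{Y_s}\omega)\,\dd s\xrightarrow[t\to\infty]{}
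\nu_\lambda f:=\frac{Q_\lambda(f/m_\lambda)}{Q_\lambda(1/m_\lambda)}\qquad\text{a.s.}
\]
Bounded convergence and Abel summation give $\nu_{\lambda,\eps}f\to\nu_\lambda f$ as
$\eps\to0$. So Theorem~\ref{joint} yields
\begin{equation}\label{expansion}
\nu_\lambda f=Ef+\lambda\,\Gamma f+o(\lambda),\qquad f\in\cF .
\end{equation}
Now $Q_\lambda\bar f=\nu_\lambda(m_\lambda\bar f)/\nu_\lambda(m_\lambda)$, where
$m_\lambda=m+\lambda\beta_\ell+O(\lambda^2)$ uniformly and $E[m\bar f]=0$. Therefore
\begin{equation}\label{general}
\lim_{\lambda\to0}\frac{Q_\lambda f-Q_0f}{\lambda}
=\frac1Z\Big(E[\beta_\ell\bar f]-2\lim_{\eps\to0}E[\beta_\ell R_\eps(m\bar f)]\Big).
\end{equation}

\item \emph{Identification with $\Lambda f$.} The operator $L$ is self-adjoint on $L^2(P)$,
with $-E[uLu]=\frac12\sum_eE[\omega(0,e)(D_eu)^2]$. By the spectral theorem,
\[
\|h\|_{-1}^2:=\lim_{\eps\to0}E[hR_\eps h]
=\sup_{u\in L^2(P)}\big(2E[hu]+E[uLu]\big)\in[0,\infty].
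\]
If $h$ and $h'$ have finite norms, then
$\langle h,h'\rangle_{-1}=\lim_{\eps\to0}E[hR_\eps h']$ exists by polarization. Expanding
the square and using \eqref{parts}, we get
\begin{equation}\label{square}
\inf_{u\in L^2(P)}\sum_eE\big[\omega(0,e)(\xi\cdot e+D_eu)^2\big]
=\sum_eE[\omega(0,e)](\xi\cdot e)^2-2\|\beta_\xi\|_{-1}^2 .
\end{equation}
The left side is nonnegative, so $\|\beta_\xi\|_{-1}<\infty$.

The unbiased chain $(\bar\omega_n)$ has the transition operator $\Pi=1+m^{-1}L$. Let
$\mu$ be the spectral measure of a function $h\in L^2(Q_0)$ with respect to $\Pi$. The
variational formula for $1-\Pi$ on $L^2(Q_0)$ shows that
$\int(1-s)^{-1}\mu(\dd s)=Z^{-1}\|mh\|_{-1}^2$. On $[-1,1]$, the functions
$n^{-1}\sum_{k,l=1}^ns^{|k-l|}$ lie between $0$ and $C/(1-s)$ and converge to
$(1+s)/(1-s)$. By dominated convergence or Fatou's lemma,
\[
\sigma^2(h)=\int\frac{1+s}{1-s}\,\mu(\dd s)=\frac1Z\big(2\|mh\|_{-1}^2-E[mh^2]\big).
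\]
Thus $h\in\cH_{-1}$ if and only if $\|mh\|_{-1}<\infty$. In particular $b\in\cH_{-1}$,
since $mb=\beta_\ell$. If $\bar f\in\cH_{-1}$, polarization gives
\[
\operatorname{Cov}(W^{\bar f},W^b)
=\frac1Z\big(2\langle\beta_\ell,m\bar f\rangle_{-1}-E[\beta_\ell\bar f]\big),
\]
so the limit \eqref{general} is $\Lambda f$.

\item \emph{The case $d\ge3$.} As in \citet{Mourrat}, we compare with the simple random
walk. Let $h=m\bar f$, so that $h\in\cF$ and $Eh=0$, and let $\Delta=\sum_eD_e$. Since
$E[uLu]\le\kappa^{-1}E[u\Delta u]$, the variational formula gives
\[
\|h\|_{-1}^2\le\kappa\lim_{\eps\to0}E[h(\eps-\Delta)^{-1}h]
\le\kappa\sum_xG_0(x)\,|E[h\,T_xh]| .
\]
Here $G_0$ is the Green function of the simple random walk with jump rate $1$ across
each bond, and it is finite for $d\ge3$. By independence, only finitely many terms
of the sum are nonzero. Hence $\bar f\in\cH_{-1}$.\qed
\end{enumerate}

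\subsection{Proof of Theorem~\ref{ER}}

We use the classical description of the diffusivity (see \citealp{DFGW} and
\citealp{Biskup}): $Z\,\xi\cdot\Sigma\xi$ equals the left side of \eqref{square}.
Subtracting the local drifts from $X_n$ leaves a martingale with bounded increments.
So \eqref{steady} gives, for $\xi\in\R^d$,
\[
\xi\cdot v(\lambda)=\frac1{\nu_\lambda(m_\lambda)}\,
\nu_\lambda\Big(\sum_e\omega(0,e)\,\ee^{\lambda\ell\cdot e}\,\xi\cdot e\Big).
\]
Expand the exponential and apply \eqref{expansion}. As $E\beta_\xi=0$ and
$\Gamma\beta_\xi=-2\langle\beta_\ell,\beta_\xi\rangle_{-1}$, we find
\[
\lim_{\lambda\to0}\frac{\xi\cdot v(\lambda)}\lambda
=\frac1Z\Big(\sum_eE[\omega(0,e)](\xi\cdot e)(\ell\cdot e)
-2\langle\beta_\ell,\beta_\xi\rangle_{-1}\Big).
\]
By polarization of \eqref{square}, this is $\xi\cdot\Sigma\ell$.\qed

\section{Proof of the a-priori estimates}\label{sec:proofs}

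\subsection{Proof of Lemma~\ref{current}}

Shift invariance gives $E[\rho L_\lambda h]=\frac12\sum_eE[j(0,e)D_eh]$. With $h=\log\rho$
in \eqref{eqO}, we obtain
\begin{equation}\label{entropy}
\sum_eE[j(0,e)\,D_e\log\rho]=2\eps\,E[(\rho-1)\log\rho]\ge0 .
\end{equation}
For given $e$, let $s=\ee^{\lambda\ell\cdot e}\rho(0)$ and $t=\ee^{-\lambda\ell\cdot e}\rho(e)$. Then
\[
j(0,e)=\omega(0,e)(s-t),\qquad D_e\log\rho=2\lambda\,\ell\cdot e-(\log s-\log t).
\]
Since $(s-t)(\log s-\log t)\ge(s-t)^2/(s+t)$, inequality \eqref{entropy} implies
\[
I:=\sum_eE\left[\frac{j(0,e)^2}{\rho(0)+\rho(e)}\right]
\le C\lambda\sum_eE|j(0,e)|\le C\lambda\sqrt I .
\]
The last step uses Cauchy--Schwarz and $E\rho=1$. As $I$ is finite, $I\le C\lambda^2$. The
term with $D_e\rho$ is controlled by
$|D_e\rho|\le\kappa|j(0,e)|+C\lambda(\rho(0)+\rho(e))$. The bound on $E|D_e\rho|$ follows by
Cauchy--Schwarz.\qed

\subsection{Proof of Lemma~\ref{green}}

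Since $\lambda N\le2$, we have $c\le\omega^\lambda\le C$ on $\cB_N$. Let $s$ and $t$ be the
minimum and the maximum of $g$ on $B_N$, and put $\varphi=(\min(g,t)-s)^+$. Then
$0\le\varphi\le g$, so $\varphi\in\ell^2(w)$. Moreover $\nabla g\,\nabla\varphi\ge0$ on all
bonds, and $\nabla\varphi=\nabla g$ on $\cB_N$. Pairing $(\eps-\cL)g=\delta_0$ with $\varphi$ in
$\ell^2(w)$, we get
\[
c\,\|\nabla g\|_{\cB_N}^2\le\cE(g,\varphi)\le\varphi(0)\le t-s
\le\sqrt{2dN}\,\|\nabla g\|_{\cB_N}.
\]
The last inequality is Cauchy--Schwarz along a shortest path in $B_N$ between the two
extremal points.\qed

\subsection{Proof of Lemma~\ref{change}}

Primes refer to the environment $\omega'$. We have $\rho'(0)=\eps\sum_xg'(x)$ and
$(\eps-\cL)g'=\delta_0+(\cL'-\cL)g'$. So \eqref{eqZ} with $u=g'$ gives
\[
\rho'(0)-\rho(0)=\sum_x\rho(x)\,(\cL'-\cL)g'(x)
=\sum_{\{x,y\}\in S}\Big(\frac{\omega'(x,y)}{\omega(x,y)}-1\Big)\,j(x,y)\,\nabla g'(x,y).
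\]
It remains to show that $\|\nabla g'\|_S\le C\|\nabla g\|_S$. The difference $u=g'-g$ solves
$(\eps-\cL')u=(\cL'-\cL)g$. Pair this equation with $u$ in $\ell^2(w)$. Since
$c\le w\le C$ on $B_N$,
\[
c\,\|\nabla u\|_S^2\le\cE'(u,u)\le\cE(g,u)-\cE'(g,u)\le C\,\|\nabla g\|_S\|\nabla u\|_S .
\]
Hence $\|\nabla u\|_S\le C\|\nabla g\|_S$, as required.\qed

\subsection{Proof of Proposition~\ref{exist}}

We use absolute continuity on a half-space, an idea taken from \citet{RA}. In this
proof, constants may depend on $\lambda$ and $\ell$.

\begin{enumerate}
\item \emph{Transience.} Choose $e$ with $\ell\cdot e>0$. The shift $u\mapsto u(\cdot+e)$ has
norm $\ee^{-\lambda\ell\cdot e}<1$ on $\ell^2(w)$, and therefore
$\cE(u,u)\ge c\langle u,u\rangle_w$. The transition matrix of $(X_n)$ has nonnegative
entries and is self-adjoint on $\ell^2(\pi)$, where $\pi(x)=\sum_y\omega^\lambda(x,y)$ is
comparable to $w(x)$. Its Dirichlet form is $\cE$. So its norm is at most some $r<1$
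not depending on $\omega$, and $P^x_{\omega,\lambda}(X_n=y)\le r^n\sqrt{\pi(y)/\pi(x)}$.
Summing over $n\ge|y-x|_1$, we get
\begin{equation}\label{gamma}
\sum_nP^x_{\omega,\lambda}(X_n=y)\le\gamma(y-x),\qquad
\gamma(z):=C\,\ee^{\lambda\ell\cdot z}\,r^{|z|_1}.
\end{equation}
The function $\gamma$ is summable over each half-space $\{\ell\cdot z\le k\}$. In particular,
$\ell\cdot X_n\to\infty$ almost surely, for every $\omega$ and every starting point.

\item \emph{An invariant measure.} Let $Q$ be a weak limit point of
$n^{-1}\sum_{i=1}^n\mathbb P_\lambda(\bar\omega_i\in\cdot)$. It is invariant because the chain
is Feller. Let $\cG$ be the $\sigma$-field generated by the bonds with both ends in
$H=\{\ell\cdot x\ge0\}$. We claim that $Q\le CP$ on $\cG$.

Let $F\in\cF$ be nonnegative and $\cG$-measurable. For an integer $k\ge0$, let $\tau_k$
be the hitting time of $\{\ell\cdot x\ge k\}$. The probability
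$P_{\omega,\lambda}(X_{\tau_k}=z)$ depends only on bonds with an end in $\{\ell\cdot x<k\}$.
It is thus independent of $T_yF$ whenever $\ell\cdot y\ge k$. By the strong Markov
property and \eqref{gamma},
\[
\mathbb E_\lambda\sum_iF(\bar\omega_i)\mathbf 1_{\{k\le\ell\cdot X_i<k+1\}}
\le\sum_z\mathbb P_\lambda(X_{\tau_k}=z)\sum_{y:\,\ell\cdot(y-z)\le1}\gamma(y-z)\,E[F]
\le C\,E[F].
\]
Up to time $n$ only the slabs with $k\le n$ are visited, and the expected total time
spent outside $H$ is finite. So $QF\le C\,E[F]$. Since $\cF$ is dense in the continuous
functions, the claim follows.

\item \emph{Almost sure convergence.} Fix $f\in\cF$. Let $\Omega_f$ be the set of $\omega$
such that, for every $x$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^nf(\theta_{X_k}\omega)\le Qf
\qquad P^x_{\omega,\lambda}\text{-a.s.}
\]
This Borel set is shift invariant. It suffices to check the condition at $x=0$,
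because the walk reaches any site with positive probability. By the ergodic theorem
for stationary Markov chains, the averages converge $Q\times P_{\omega,\lambda}$-almost
surely to a function of the initial state whose $Q$-mean is $Qf$. Hence $Q(\Omega_f)>0$.

Next, $\Omega_f\in\cG$. Indeed, let $\omega\in\Omega_f$, and let $\omega'$ agree with $\omega$ on
the bonds in $H$. For large $k$, the transition probabilities and the values of
$T_xf$ in the two environments coincide on $\{\ell\cdot x\ge k\}$. By Step~1, the walk in
$\omega'$ stays in this half-space from some time $n$ on. The Markov property, applied
at each fixed $n$, shows that $\omega'\in\Omega_f$.

Step~2 now gives $P(\Omega_f)>0$, and so $P(\Omega_f)=1$ by ergodicity of $P$. The same
argument for $-f$ proves \eqref{steady} with $Q_\lambda=Q$.\qed
\end{enumerate}

\begin{thebibliography}{}

\bibitem[Biskup(2011)]{Biskup}
Biskup, M. (2011).
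\newblock Recent progress on the random conductance model.
\newblock {\em Probab. Surv.}, 8:294--373.

\bibitem[Bou-Rabee and Xu(2026)]{BX}
Bou-Rabee, A. and Xu, R. (2026).
\newblock Quantitative Einstein relation for reversible diffusions in a random environment.
\newblock arXiv:2605.26082.

\bibitem[de~Buyer and Mourrat(2015)]{dBM}
de~Buyer, P. and Mourrat, J.-C. (2015).
\newblock Diffusive decay of the environment viewed by the particle.
\newblock {\em Electron. Commun. Probab.}, 20, no.~23.

\bibitem[De~Masi et~al.(1989)]{DFGW}
De~Masi, A., Ferrari, P.~A., Goldstein, S., and Wick, W.~D. (1989).
\newblock An invariance principle for reversible Markov processes. Applications to
random motions in random environments.
\newblock {\em J. Stat. Phys.}, 55:787--855.

\bibitem[Gantert et~al.(2017)]{GGN}
Gantert, N., Guo, X., and Nagel, J. (2017).
\newblock Einstein relation and steady states for the random conductance model.
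\newblock {\em Ann. Probab.}, 45(4):2533--2567. arXiv:1512.01884.

\bibitem[Gantert et~al.(2012)]{GMP}
Gantert, N., Mathieu, P., and Piatnitski, A. (2012).
\newblock Einstein relation for reversible diffusions in a random environment.
\newblock {\em Comm. Pure Appl. Math.}, 65:187--228.

\bibitem[Gloria and Otto(2011)]{GO}
Gloria, A. and Otto, F. (2011).
\newblock An optimal variance estimate in stochastic homogenization of discrete
elliptic equations.
\newblock {\em Ann. Probab.}, 39(3):779--856.

\bibitem[Kipnis and Varadhan(1986)]{KV}
Kipnis, C. and Varadhan, S.~R.~S. (1986).
\newblock Central limit theorem for additive functionals of reversible Markov
processes and applications to simple exclusions.
\newblock {\em Comm. Math. Phys.}, 104(1):1--19.

\bibitem[Komorowski and Krupa(2004)]{KK}
Komorowski, T. and Krupa, G. (2004).
\newblock The existence of a steady state for a perturbed symmetric random walk on a
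random lattice.
\newblock {\em Probab. Math. Statist.}, 24:121--144.

\bibitem[Komorowski and Olla(2005)]{KO}
Komorowski, T. and Olla, S. (2005).
\newblock Einstein relation for random walks in random environments.
\newblock {\em Stochastic Process. Appl.}, 115(8):1279--1301.

\bibitem[Lebowitz and Rost(1994)]{LR}
Lebowitz, J. and Rost, H. (1994).
\newblock The Einstein relation for the displacement of a test particle in a random
environment.
\newblock {\em Stochastic Process. Appl.}, 54:183--196.

\bibitem[Loulakis(2002)]{Loulakis}
Loulakis, M. (2002).
\newblock Einstein relation for a tagged particle in simple exclusion processes.
\newblock {\em Comm. Math. Phys.}, 229(2):347--367.

\bibitem[Mathieu and Piatnitski(2018)]{MP}
Mathieu, P. and Piatnitski, A. (2018).
\newblock Steady states, fluctuation-dissipation theorems and homogenization for
reversible diffusions in a random environment.
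\newblock {\em Arch. Ration. Mech. Anal.}, 230:277--320. arXiv:1601.02944.

\bibitem[Mourrat(2011)]{Mourrat}
Mourrat, J.-C. (2011).
\newblock Variance decay for functionals of the environment viewed by the particle.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47:294--327.

\bibitem[Rassoul-Agha(2003)]{RA}
Rassoul-Agha, F. (2003).
\newblock The point of view of the particle on the law of large numbers for random
walks in a mixing random environment.
\newblock {\em Ann. Probab.}, 31(3):1441--1463.

\bibitem[Shen(2002)]{Shen}
Shen, L. (2002).
\newblock Asymptotic properties of certain anisotropic walks in random media.
\newblock {\em Ann. Appl. Probab.}, 12:477--510.

\end{thebibliography}

\end{document}
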